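# Fidelity limits of quantum optimal control under unknown instrumental distortions

Claude

*Autonomous unpublished manuscript*

## Abstract

Response-aware optimal control methods, such as RAW-GRAPE, optimise one pulse over a finite ensemble of hardware models. They do not say what fidelity is attainable, or whether any pulse can serve the whole continuum from which the models were sampled.

Here we answer both questions for universal rotations of uncoupled spins without relaxation. We prove that a single amplitude-limited pulse, of duration polynomial in log(1/ε), performs a prescribed rotation with error at most ε across a band of offsets and an infinite-dimensional class of non-linear distortions with memory. Apart from symmetry and regularity, the class only requires a minimum-phase small-signal response with zero phase at the carrier. The distortions need be neither small nor parametrised.

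We also obtain the exact optimum of the ensemble-averaged fidelity without the minimum-phase assumption. For linear hardware, an unknown constant phase and an unknown pure delay are the only sources of an error floor.

## 1. Introduction

Gradient ascent pulse engineering (GRAPE) [1] has been extended to linear transfer functions [2], resonator ring-down [3], and non-linear hardware [4,5]. The RAW-GRAPE framework of Rasulov and Kuprov [6] handles ensembles of arbitrary differentiable distortion cascades. Its robustness is demonstrated numerically, with a trade-off between peak fidelity and tolerance to distortion. An optimiser cannot tell whether such a loss comes from a local optimum, a short pulse, or a physical prohibition.

Existing guarantees concern simpler uncertainties. Li and Khaneja [7] showed that offset and amplitude dispersion can be compensated, whereas phase dispersion cannot. Universal phase-shifted sequences tolerate general pulse errors in decoupling [8,9], phase gates [10], and population transfer [11], none of which needs an absolute transverse axis. The closest work is that of Chen [12], on finite libraries of memoryless gates with sufficiently small errors. There, the attainable targets are those that respect a common change of basis, and other targets have an exactly known error floor. With exact controls, analytic functions of $k$ unknown qubit gates cost $O(\log^{3k}(1/\varepsilon))$ calls. An unknown filter is outside that setting: it has memory, has unboundedly many parameters, and turns the transverse axis of each spin by an angle that need not be small.

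Here we show that a pulse can nevertheless recover the laboratory axis, without measurement or feedback. The second-order response of a spin contains the whole amplitude response of the instrument, which determines the phase response of a minimum-phase instrument. We make the spin evaluate that relation in its own rotation angles, at a polylogarithmic cost whose exponent does not depend on the number of unknown parameters. We then determine what remains impossible for other instruments.

## 2. Response-aware control framework

We use the piecewise-constant model of [6], with the slice duration as the unit of time. A pulse is a complex sequence $u=(u_0,\dots,u_{N-1})$ with $|u_k|\le A$, extended by zeros. An ensemble member $\theta$ consists of an offset $|\omega|\le\omega_{\max}<\pi$ and a distortion $Q:\ell^1\to\ell^1$. The Hamiltonian in slice $k$ is

$$\tfrac12\left(\omega\sigma_Z+\operatorname{Re}v_k\,\sigma_X+\operatorname{Im}v_k\,\sigma_Y\right),\qquad v=Qu. \tag{1}$$

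Fix constants $K,R>1$. Three conditions are assumed throughout.

**(D1) Symmetry.** $Q$ commutes with time shifts and constant phase factors. In particular, $Q0=0$.

**(D2) Fading memory.** $|Qu-Qw|\le m*|u-w|$ pointwise, for some non-negative sequence $m$ supported on $k\ge0$ with $\sum_k m_kR^k\le K$.

**(D3) Small-signal response.** There is a kernel $h$ such that, for each $u$, $Q(\lambda u)=\lambda\,h*u+o(\lambda)$ in $\ell^1$, uniformly over the ensemble. With $H(z)=\sum_kh_kz^k$ and $\hat H(\nu)=H(e^{-i\nu})$, we require $|\hat H(\omega)|\ge1/K$.

These imply $|h_k|\le m_k$, and so $|H|\le K$ on $|z|\le R$. We write $\psi=\arg\hat H(\omega)$. Two more conditions are used only where stated.

**(D4) Analyticity.** For $\|u\|_1\le1$, the function $Q(\lambda u)$ of real $\lambda$ extends holomorphically to $|\lambda|<1/K$, with $\ell^1$ norm at most $K$.

**(D5) Minimum phase.** $|H(z)|\ge1/K$ for $|z|\le R$, and $H(1)>0$.

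Let $X(\phi),Y(\phi),Z(\phi)$ denote $\exp(-i\phi\sigma_{X,Y,Z}/2)$. We identify a matrix in SU(2) with its first column $(a,b)$, a unit vector in $\mathbb R^4$. The operator norm distance is then Euclidean, and $\langle V,U\rangle=\operatorname{Tr}(V^\dagger U)/2$. In the interaction picture,

$$\dot a=-i\bar qb,\qquad \dot b=-iqa,\qquad q(t)=\tfrac12v_{\lfloor t\rfloor}e^{-i\omega t}. \tag{2}$$

Let $S_\theta[u]$ be the limit as $t\to\infty$ of the solution starting from $(1,0)$. A change in $v$ moves $S$ by at most half the $\ell^1$ norm of that change. The propagator, and its infidelity with respect to a target $V$, are

$$U_\theta[u]=Z(\omega N)S_\theta[u],\qquad I_\theta[u]=1-\langle V,U_\theta[u]\rangle^2\le\|U_\theta[u]-V\|^2. \tag{3}$$

This definition counts the entire ring-down. Our pulses end in a silent interval, so their accuracy also holds at time $N$. The normalised three-state overlap commonly used for universal rotations equals $1-4I/3$.

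Iterating Eq (2) gives the entries of $S[\lambda u]$ for small $\lambda$:

$$b=-\tfrac i2\lambda\,d_1\hat H(\omega)\sum_ku_ke^{-i\omega k}+o(\lambda),\qquad a=1-\tfrac14\lambda^2B(u,u)+o(\lambda^2). \tag{4}$$

With $v=h*u$ and $v'=h*u'$, the sesquilinear form here is

$$B(u,u')=d_2\sum_l\bar v_lv'_l+|d_1|^2\sum_{k\ge1}e^{i\omega k}\sum_l\bar v_{l+k}v'_l, \tag{5}$$

where $d_1=\int_0^1e^{-i\omega t}dt$ and $d_2=\int_0^1\!\int_0^te^{i\omega(t-s)}ds\,dt$. Neither vanishes, because $2\operatorname{Re}d_2=|d_1|^2\ge4/\pi^2$.

## 3. Fidelity limits for distortion ensembles

**Theorem 1.** *For every $V\in\mathrm{SU}(2)$ and $0<\varepsilon<1/2$ there is one pulse with*

$$N\le C\log^c(1/\varepsilon),\qquad \|U_\theta[u]-V\|\le\varepsilon\quad\text{for every }\theta\text{ obeying (D1)–(D5)}. \tag{6}$$

*The exponent $c$ is an absolute constant, and $C$ depends only on $A,K,R,\omega_{\max}$. For $V\ne\pm1$, a length at least of order $\log(1/\varepsilon)$ is necessary.*

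For the other two results, (D4) and (D5) are dropped. The ensemble is a compact metric space, possibly finite, on which $\omega$ and each $Qu\in\ell^1$ are continuous. Call two members *twins* if they have the same offset and, for one angle $\alpha$,

$$S_{\theta'}[u]=Z(\alpha)S_\theta[u]Z(-\alpha)\quad\text{for all pulses }u. \tag{7}$$

By Eq (4), $\alpha=\psi'-\psi$ modulo $2\pi$. Let $2\Delta$ be the largest circular distance between the phases $\psi$ of two twins.

**Theorem 2.** *Let $x=|V_{21}|^2\sin^2\Delta$. Every pulse has $\max_\theta I_\theta\ge\min(x,1-x)$. If $\Delta\le\pi/4$, then*

$$\inf_u\max_\theta I_\theta[u]=|V_{21}|^2\sin^2\Delta. \tag{8}$$

*For a finite ensemble with probability weights $w_\theta$, and any $\Delta$,*

$$\inf_u\sum_\theta w_\theta I_\theta[u]=1-\sum_{\mathcal C}\lambda_{\max}\Big(\sum_{\theta\in\mathcal C}w_\theta\,\mathbf t_\theta\mathbf t_\theta^{\mathsf T}\Big), \tag{9}$$

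*where $\mathcal C$ runs over the classes of twins and $\mathbf t_\theta=(V_{11},e^{-i\psi_\theta}V_{21})\in\mathbb R^4$. Both infima are over pulses of all lengths.*

**Theorem 3.** *Twins have the same $|\hat H(\nu)|$ at all frequencies. If every $H$ has $H(1)>0$ and no zeros in $|z|\le1$, then $\Delta=0$. Two linear distortions at the same offset are twins if and only if $h'_k=e^{i\phi}h_{k-\tau}$ for some real $\phi$ and integer $\tau$, in which case $\alpha=\phi-\omega\tau$.*

The rest of this section proves these statements.

### 3.1 Splicing and reversal of pulses

Let $W$ be a map from the ensemble to SU(2). For a pulse that ends in $D$ zeros, define its *defect* with respect to $W$ as

$$\sup_\theta\|U_\theta[u]-W(\theta)\|+\frac{KAR^{-D}}{R-1}. \tag{10}$$

The second term bounds $\sum_{k\ge N}(m*|u|)_k$. Suppose that another pulse is appended at time $N$. By (D2), the output before that time is unchanged. Afterwards, it differs from the output of the second pulse alone by at most $m*|u|$. The same sequence bounds the ring-down of the first pulse. Each of these two effects changes the propagator by at most half of the second term in Eq (10).

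Therefore, under concatenation, target maps multiply and defects at most add. By (D1), multiplying a pulse by $e^{i\phi}$ replaces $W$ by $Z(\phi)WZ(-\phi)$.

Consider a family of maps, each assigned an integer size $j\ge0$, zero unless stated. We call the family **cheap** if, for every $n\ge1$, each map has a pulse with defect at most $e^{-n}$ and length at most $\mathrm{poly}(j+n)$. One polynomial must serve the whole family. A family is then cheap whenever it is approximated to $e^{-n}$ by products of polynomially many cheap maps of polynomial size, because the permitted defect can be shared between the factors.

Fix a reference pulse consisting of one weak slice, and let $S_*=(a_*,b_*)$ be its matrix $S$. By Eq (4), its amplitude can be chosen so that $2\delta\le|b_*|\le1/4$ throughout the ensemble, for some $\delta>0$. We may decrease $\delta$ below.

**Lemma 1.** *The following are cheap: constant rotations $Z(\phi)$; $Z(\omega t)$ for integer $t$, with size $|t|$; $S[u]$, with size $N$; and $S_*^{-1}$. If a family $E$ is cheap and $\|E-1\|\le\delta$, then $E^{-1}$ is cheap.*

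*Proof.* We use the trace formula of Cedzich et al. [13]; see [8] for related sequences and [12] for its use in inversion. For $W=(a,b)$, odd $M$, $\eta=e^{2\pi i/M}$ and $\Lambda(z)=\operatorname{diag}(z,1/z)$, set

$$P(z)=\Lambda(z\eta^{M-1})W\cdots\Lambda(z\eta)W\,\Lambda(z)W.$$

Its trace is an odd Laurent polynomial of degree at most $M$. By cyclicity, the trace is invariant under $z\to\eta z$, so only the extreme powers survive:

$$\operatorname{Tr}P=a^Mz^M+\bar a^Mz^{-M},\qquad \|P^2+1\|\le2|a|^M\quad(|z|=1). \tag{11}$$

The inequality follows from $P^2+1=(\operatorname{Tr}P)P$. Moving the diagonal factors to the left gives $P^2=\Lambda(z^{2M})TW$, where $T$ is a product of $2M-1$ phase-shifted copies of $W$. A choice of $z$ therefore puts $TW$ within $2|a|^M$ of any desired $Z(\phi)$. For $\phi=0$, $T$ approximates $W^{-1}$. When $|b|$ is bounded below, $M=O(n)$ suffices.

The reference pulse padded to $L$ slices realises $W_L=Z(\omega L)S_*$ with defect $O(R^{-L})$. Taking $L$ of order $n+|t|$ gives $Z(\phi)$, $W_L^{-1}$ and $Z(\omega t)=W_{L+t}W_L^{-1}$. Padding any $u$ and then undoing the free precession gives $S[u]$. Finally, both $S_*$ and $ES_*$ have $|b|\ge\delta$, so both have cheap inverses, and $E^{-1}=S_*(ES_*)^{-1}$. ∎

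### 3.2 Arithmetic on rotation angles

We need the following form of the quantum signal processing theorem ([14]; [15], Section 3.1). Let $p(\beta)=\sum_{|k|\le M}p_ke^{ik\beta}$ have real coefficients and satisfy $|p|\le1$. Then some product of $2M$ factors $Y(\beta)$, interleaved with constant Z rotations, has components $\operatorname{Re}p$ along $1$ and $\operatorname{Im}p$ along $-i\sigma_Y$, for all real $\beta$.

We also use the Gevrey class of functions whose derivatives of order $k$ are bounded by $C_0^{k+1}k!^2$ [16]. This class contains cut-off functions and is closed under products and composition with analytic functions. Its periodic members, in any fixed number of variables, have Fourier coefficients $O(e^{-c_0\sqrt{|k|}})$.

**Lemma 2.** *Let $G$ be a real, odd, $2\pi$-periodic Gevrey function. A product of $O(n^2)$ factors $Y(\beta)$ and constant Z rotations approximates $Y(G(\beta))$ to $e^{-n}$ for all real $\beta$. The bound depends on $G$ only through $C_0$.*

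*Proof.* Since $G$ is odd, $e^{iG/2}$ has real Fourier coefficients. Truncate its series at degree $O(n^2)$ with error $\zeta=e^{-2n}/4$, and divide by $1+\zeta$. The resulting $p$ obeys $|p|\le1$ and $|p-e^{iG/2}|\le2\zeta$. The corresponding product has inner product at least $1-2\zeta$ with $Y(G)$, so its distance from $Y(G)$ is at most $2\sqrt\zeta$. ∎

**Lemma 3.** *Let $\mathbf n(\theta)$ be a unit vector with azimuth $\xi$ and with polar angle $\vartheta$ in a fixed compact subinterval of $(0,\pi/2)$. If the half-turn $-i\mathbf n\cdot\boldsymbol\sigma$ is cheap, so is $Z(\xi)Y(\phi)Z(-\xi)$ for constant $\phi$.*

*Proof.* Direct multiplication gives $(-i\mathbf n\cdot\boldsymbol\sigma)Z(-\pi)=Z(\xi)Y(2\vartheta)Z(-\xi)$. Apply Lemma 2 with $G=\phi$ on the range of $2\vartheta$, taking $|\phi|\le2\pi$. Conjugation by $Z(\xi)$ leaves the constant Z rotations unchanged. ∎

The half-turn $S_*Z(\pi)S_*^{-1}$ has $\sin(\vartheta/2)=|b_*|$ and azimuth $\chi=\arg(\bar a_*b_*)$, so Lemma 3 applies to it. Define the *spin frame* by

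$$\tilde W=Z(-\chi)\,W\,Z(\chi), \tag{12}$$

and say that $\tilde W$ is cheap in this frame when $W$ is cheap. Constant Y and Z rotations, and hence all constant rotations, are cheap in the spin frame. The angle $\chi$ is still unknown and varies across the ensemble.

Call a real function $f(\theta)$ cheap if the family $Y(wf)$, with constant $|w|\le1$, is cheap in the spin frame. Any other fixed axis gives the same notion. A complex function is cheap if its real and imaginary parts are. The next lemma applies equally to families with sizes; related constructions appear in [12,17].

**Lemma 4.**

(a) *Bounded constants and $\omega$ are cheap.*

(b) *A function is cheap if it is approximated uniformly to $e^{-n}$ by linear combinations of cheap functions, with the number of terms, their sizes and their constant coefficients all bounded by $\mathrm{poly}(j+n)$.*

(c) *If a real $f$ is cheap, so are $\sin f$ and $\cos f$.*

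(d) *If $(f_1,\dots,f_k)$ is cheap and takes values in a fixed compact set, near which $F$ is real-analytic, then $F(f_1,\dots,f_k)$ is cheap.*

(e) *If $E$ is cheap and $\|E-1\|\le\delta$, the entries of $\tilde E$ are cheap.*

(f) *If a real vector $\mathbf g$ is bounded and cheap, then $\exp(-i\mathbf g\cdot\boldsymbol\sigma/2)$ is cheap in the spin frame.*

*Proof.* (a) Turn $Z(\omega)$ into $Y(\omega)$ by a constant rotation, and use Lemma 2 with $G=w\beta$ on $[-\omega_{\max},\omega_{\max}]$.

(b) Angles about a common axis add, and each coefficient can be split into polynomially many parts of modulus at most one.

(c) Use Lemma 2 with $G=w\sin\beta$, and with $\beta=f$ or $\beta=f+\pi/2$.

(d) Multiply $F$ by a Gevrey cut-off and extend it periodically from a large cube. Fourier frequencies up to $O(n^2)$ give accuracy $e^{-n}$. The resulting $O(n^{2k})$ terms are sines and cosines of linear combinations of the $f_i$, so (b) and (c) apply.

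(e) Let $\mathcal E\in\mathrm{SO}(3)$ represent $\tilde E$. For a constant rotation $O$, put $\mathbf n=O^{-1}\mathcal EO\,\mathbf n_0$ with $\mathbf n_0=(1,0,1)/\sqrt2$. The half-turn about $\mathbf n$ is a product of $\tilde E$, $\tilde E^{-1}$ and constants, so it is cheap in the spin frame by Lemma 1. For small $\delta$, its polar angle is close to $\pi/4$ and its azimuth obeys $|\xi|\le1/2$. Lemma 3 provides

$$Z(\xi)Y(\pi)Z(-\xi)\,Y(-\pi)=Z(2\xi).$$

Lemma 2, with $G=w\beta/2$ on $[-1,1]$, then shows that $\xi$ is cheap. To first order in the rotation vector $\mathbf r$ of $\mathcal E$, we have $\xi=\mathbf r\cdot O(\mathbf e_Z-\mathbf e_X)$. Choose three rotations $O$ that make these linear forms independent. By the inverse function theorem, the three azimuths are analytic coordinates near the identity. After decreasing $\delta$ if necessary, (d) gives the entries.

(f) For a fixed large $M$, write $\exp(-i\mathbf g\cdot\boldsymbol\sigma/2M)=X(f_1)Y(f_2)Z(f_3)$ with the $f_i$ analytic in $\mathbf g$. Apply (d) and take the $M$-th power. ∎

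### 3.3 Minimum-phase distortions

We now prove Theorem 1. The ensemble is the entire class (D1)–(D5); Cauchy's estimates make (D3) uniform on it. The task is to show that $e^{i\chi}$ is cheap.

**Removal of the non-linearity.** Take $u$ of length $j$ with $\|u\|_1\le1$, and real $|\lambda|\le\lambda_0=\min(A,\delta/K,1/(4K))$. Then $\|S[\lambda u]-1\|\le\delta$. By Lemmas 1 and 4(e), the entries $a(\lambda)$ and $e^{-i\chi}b(\lambda)$ form a cheap family of size $j$.

By (D4), these entries extend holomorphically to $|\lambda|<1/K$, where they are bounded by $e^K$. To see this, replace $\bar v$ by $\overline{v(\bar\lambda)}$ in Eq (2).

Interpolate at $M$ Chebyshev nodes in $[-\lambda_0,\lambda_0]$, and differentiate the interpolant once or twice at zero. The Lagrange basis polynomials are bounded by 2 on this interval, so Markov's inequality bounds the differentiation weights by $O(M^4)$. The rule is exact for the Taylor polynomial of degree $M-1$, whose remainder on the interval is $O(2^{-M})$. By Lemma 4(b), the first two Taylor coefficients are cheap.

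Eq (4) and Lemma 4(d) now show that $e^{-i\chi}\hat H(\omega)$ is cheap. Its modulus lies in $[1/K,K]$, so $e^{i(\psi-\chi)}$ is cheap too. Likewise, $B(u,u)$ is cheap. By polarisation, so is $B_j=B(e_0,e_j)$, where $e_j$ is a unit impulse in slice $j$.

**Recovery of the amplitude response.** Let $r_j=\sum_l\bar h_{l+j}h_l$, so that $|r_j|\le K^2R^{-j}$ for $j\ge0$. Eq (5) gives $B_j=d_2r_j+|d_1|^2\sum_{k\ge1}e^{i\omega k}r_{j+k}$. Since $|d_1|^2=d_2+\bar d_2$,

$$y_j:=B_j-e^{i\omega}B_{j+1}=d_2r_j+\bar d_2e^{i\omega}r_{j+1}. \tag{13}$$

The factor $\mu=-e^{i\omega}\bar d_2/d_2$ has unit modulus. Because $r_j\to0$, we obtain

$$r_j=\frac1{d_2}\sum_{k\ge0}\mu^ky_{j+k},\qquad |\hat H(\nu)|^2=r_0+2\operatorname{Re}\sum_{j\ge1}r_je^{ij\nu}. \tag{14}$$

The argument of $\mu$ is analytic in $\omega$, so $\mu^k$ is cheap, with size $k$, by Lemma 4(a)–(d). Both series converge exponentially, uniformly over the ensemble. By Lemma 4(b,d), $|\hat H(\nu)|^2$ is cheap, uniformly in the constant $\nu$. By (D5), so is its logarithm.

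**Recovery of the phase response.** We use the classical cepstral form of the gain–phase relation [18]. By (D5), $\log H(z)=\sum_{k\ge0}\gamma_kz^k$ on $|z|<R$, with $\log H(1)$ real. Its real part is bounded in modulus by $\log K$, so $|\gamma_k|\le2R^{-k}\log K$ for $k\ge1$. For those $k$,

$$\gamma_k=\frac1{2\pi}\int_0^{2\pi}e^{ik\nu}\log|\hat H(\nu)|^2d\nu,\qquad \psi=\operatorname{Im}\sum_{k\ge1}\gamma_k\left(e^{-ik\omega}-1\right). \tag{15}$$

The trapezium rule with $M>k$ points evaluates the integral with aliasing error $O(R^{k-M})$. Lemma 4 therefore shows in turn that $\gamma_k$, $\psi$ and $e^{i\psi}$ are cheap. So is $e^{i\chi}=e^{i\psi}\,\overline{e^{i(\psi-\chi)}}$.

**Return to the laboratory frame.** Write $V=\exp(-i\mathbf g\cdot\boldsymbol\sigma/2)$ with $|\mathbf g|\le2\pi$. The generator of $\tilde V$ is $\mathbf g$ rotated through $-\chi$ about Z, and its components are cheap. By Lemma 4(f), $\tilde V$ is cheap in the spin frame, which means that the constant map $V$ is cheap.

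The lemmas have been nested a fixed number of times, and Lemma 4(d) has been used with at most four real variables. The constants $A,K,R,\omega_{\max}$ affect the coefficients of the length polynomials but not their degrees. Taking $n=\lceil\log(1/\varepsilon)\rceil$ proves Eq (6).

**Lower bound.** The class contains the pure gains $Qu=\kappa u$ with $\kappa\in[1/K,1]$ and $\omega=0$. Their infidelity extends to an entire function $I(\kappa)$, bounded by $1+e^{2AN}$ on $|\kappa|\le2$ and by $\varepsilon^2$ on $[1/K,1]$. The two-constants theorem [19] on the slit disc gives

$$1-(\operatorname{Tr}V/2)^2=I(0)\le\varepsilon^{2s}\left(1+e^{2AN}\right)^{1-s},$$

where $s\in(0,1)$ depends only on $K$. The left side is positive for $V\neq\pm1$, and taking logarithms completes the proof. ∎

### 3.4 General distortions

We now prove Theorem 2. The combination of a Stone–Weierstrass argument with a partition of unity has a counterpart for gate libraries in [12].

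Eq (7), applied to the reference pulse, gives $\alpha=\chi'-\chi$. Two members are therefore twins exactly when $\omega$ and all $\tilde S[u]$ agree. These functions are continuous, so the classes form a compact Hausdorff space and the maximum defining $\Delta$ is attained. Every $\tilde U[u]$ is constant on each class, whereas the target becomes $\tilde V=(V_{11},e^{-i\chi}V_{21})$.

**Attainable propagators.** Fix a pulse $u$ and factorise

$$S[u]=E_M\cdots E_1,\qquad E_k=S[ku/M]\,S[(k-1)u/M]^{-1}.$$

By (D2), $\|E_k-1\|\le\delta$ when $M$ is large. If $S[(k-1)u/M]^{-1}$ is cheap, then Lemma 1 shows that $E_k$, $E_k^{-1}$ and $S[ku/M]^{-1}$ are cheap. By induction, every $E_k$ is cheap. By Lemma 4(d,e), so are the entries of $\tilde S[u]$.

The cheap continuous real functions on the space of classes thus form an algebra that contains the constants and separates points. By the Stone–Weierstrass theorem, this algebra is dense. By Lemma 4(f), $\tilde U[u]$ can approximate $\exp(-i\mathbf g\cdot\boldsymbol\sigma/2)$ uniformly, for every continuous $\mathbf g$ on that space. This includes every continuous map that avoids $-1$, and every map when there are finitely many classes.

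**Ensemble average.** For a finite ensemble, the value $\mathbf p$ of $\tilde U$ may be chosen independently on each class. The maximum of $\sum_{\theta\in\mathcal C}w_\theta\langle\mathbf p,\tilde V_\theta\rangle^2$ is the largest eigenvalue of this quadratic form. Since $\chi-\psi$ is constant on a class, replacing $\chi$ by $\psi$ is an orthogonal transformation. This proves Eq (9).

**Worst case.** Twins with phases $2\Delta$ apart have $\langle\tilde V_\theta,\tilde V_{\theta'}\rangle=1-2x$. The mean of their squared overlaps with any unit vector is at most $(1+|1-2x|)/2$. This gives the lower bound $\min(x,1-x)$.

Now let $\Delta\le\pi/4$, so that $x\le1/2$, and choose the sign of $V$ so that $\operatorname{Re}V_{11}\ge0$. The angles $\chi$ of each class lie within $\Delta$ of some $\chi_{\mathcal C}$. The unit vector

$$\mathbf p_{\mathcal C}=\frac{\left(V_{11},\;e^{-i\chi_{\mathcal C}}V_{21}\cos\Delta\right)}{\sqrt{1-x}} \tag{16}$$

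has overlap at least $\sqrt{1-x}$ with every target in that class.

For small $\varepsilon>0$, consider the classes on which all overlaps with $\mathbf p_{\mathcal C}$ exceed $\sqrt{1-x}-\varepsilon$. They form an open set, because its complement is the image of a compact set. Take a finite subcover by such sets, combine the corresponding vectors using a subordinate partition of unity, and normalise. Both operations preserve the overlap bound. The resulting continuous map has $\operatorname{Re}a\ge0$, so it avoids $-1$ and can be approximated by pulses. This proves Eq (8). ∎

### 3.5 Identification of twins

We finally prove Theorem 3. Twins share the entry $a$, and hence the form $B$. The identities in Eqs (13) and (14) need only (D1)–(D3), so twins share $|\hat H|$. If $H(1)>0$ and $H$ has no zeros in the closed unit disc, Eq (15) also holds. Twins then share $\psi$, and $\Delta=0$.

Now let both distortions be linear. If $h'_k=e^{i\phi}h_{k-\tau}$, then $q'(t)=e^{i(\phi-\omega\tau)}q(t-\tau)$, which gives Eq (7).

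For the converse, absorb $\alpha$ into $h'$, so that $S_{\theta'}[u]=S_\theta[u]$. We extract the bispectrum of the filter, a quantity known to determine signals up to translation [20]. Put $\Phi(t)=\int_0^tq$. Whenever $\Phi(\infty)=0$, the cubic term in $b$ is

$$i\iiint_{t_1>t_2>t_3}q(t_1)\bar q(t_2)q(t_3)\,dt_1dt_2dt_3=-i\int\bar q\,\Phi^2dt. \tag{17}$$

By polarisation, the two members agree on $\int\bar q_3\Phi_1\Phi_2\,dt$ for any three inputs of this kind.

Take $u_k=e^{i\omega k}(f_{k+1}-f_k)$, where $f_k=e^{i\nu k}$ for $1\le k\le M$ and $f_k=0$ otherwise. Its amplitude is immaterial, because Eq (17) is homogeneous. Let $g_k=\sum_lh_le^{-i\omega l}f_{k-l}$ and $d(s)=\int_0^se^{-i\omega t}dt$. For $0\le s<1$,

$$q(k+s)=\tfrac12e^{-i\omega s}(g_{k+1}-g_k),\qquad \Phi(k+s)=\tfrac12\left[d_1g_k+d(s)(g_{k+1}-g_k)\right].$$

In particular, $\Phi(\infty)=0$. Since $h$ decays exponentially, the $\ell^1$ norm of $g-\hat H(\omega+\nu)f$ is bounded independently of $M$. For three such inputs with frequencies $\nu_1$, $\nu_2$ and $\nu_3=\nu_1+\nu_2$, it follows that

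$$\lim_{M\to\infty}\frac8M\int\bar q_3\Phi_1\Phi_2\,dt=(e^{-i\nu_3}-1)\,J\,\hat H(\omega+\nu_1)\hat H(\omega+\nu_2)\overline{\hat H(\omega+\nu_3)}, \tag{18}$$

$$J=\int_0^1e^{i\omega s}\prod_{l=1,2}\left[d_1+d(s)(e^{i\nu_l}-1)\right]ds.$$

The factor $J$ is common to both members and equals $d_1|d_1|^2\ne0$ at $\nu_1=\nu_2=0$. The triple products in Eq (18) therefore agree near the origin, including on $\nu_3=0$ by continuity.

The ratio $\rho(\nu)=\hat H'(\omega+\nu)/\hat H(\omega+\nu)$ is continuous and has unit modulus near zero. It thus obeys $\rho(\nu_1+\nu_2)=\rho(\nu_1)\rho(\nu_2)$ there, which forces $\rho(\nu)=e^{-i\tau\nu}$ for a real $\tau$. By analyticity, $\hat H'(\omega+\nu)=e^{-i\tau\nu}\hat H(\omega+\nu)$ for all real $\nu$. Setting $\nu=2\pi$ shows that $\tau$ is an integer. ∎

## 4. Performance illustrations

The examples below are consequences of the formulae; no simulations are involved.

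**Filter and amplifier cascades.** The single-pole and single-zero filters of [6] have transfer functions

$$H(z)=\frac{1-p}{1-pz},\qquad H(z)=\frac{1-z_0z}{1-z_0}. \tag{19}$$

Damping rates bounded away from zero give $|p|,|z_0|\le r<1$, so (D5) holds for $1<R<1/r$ and suitable $K$. The two saturation models, $a_0\tanh(|u|/a_0)$ and $|u|/(1+(|u|/a_0)^s)^{1/s}$, act on the modulus. Both are 1-Lipschitz with unit slope at zero.

Under composition, the majorants in (D2) convolve and the transfer functions multiply. Filters, the tanh model, and the root model with fixed even $s$ all extend to holomorphic maps of the pair $(v,\bar v)$ near the origin of $\ell^1\times\ell^1$. This gives (D4).

Theorem 1 therefore covers all cascades of a bounded number of these elements and positive gains, in any order, with parameters in compact ranges. For other $s>1$, Theorems 2 and 3 give vanishing worst-case infidelity, without a rate.

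**The carbon-13 example.** The demonstration in [6] uses offsets of about ±30.2 kHz, nutation frequencies of 50–70 kHz, quality factors of 560–640, and saturation levels of 50–150%. Its resonator is a cascade of two single-pole filters. With tanh saturation and slices shorter than 16 μs, Theorem 1 applies to the whole parameter box. The best pulse of at most $N$ slices has worst-case infidelity $O(\exp[-(N/C)^{1/c}])$. In the absence of relaxation, the trade-off reported in [6] therefore disappears as the permitted duration grows.

**Phase and timing uncertainty.** Add to such an ensemble an independent output phase error within $\pm\phi_0$, and a delay of whole slices whose range has width $2\tau_0$. Members that differ only in these two parameters are twins. Conversely, twins share $|\hat H|$, and hence the minimum-phase factor of their response. Thus $\Delta=\phi_0+\omega_{\max}\tau_0$, provided that this is at most $\pi/4$ and $\omega_{\max}$ is the largest offset present. For the 90° rotation of [6], Eq (8) becomes

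$$\inf_u\max_\theta I_\theta=\tfrac12\sin^2(\phi_0+\omega_{\max}\tau_0). \tag{20}$$

A phase uncertainty of ±5° alone gives a floor of $3.8\times10^{-3}$. A delay uncertainty of ±0.5 μs alone, at 30.2 kHz, gives $4.5\times10^{-3}$. No optimiser, power level or pulse duration can lower these values.

**Non-minimum-phase filters.** Linear combinations of cascades may have zeros inside the unit disc. By Theorem 3, a compact linear ensemble obeying (D1)–(D3), with $h_0\ne0$ and $H(1)>0$ throughout, still has $\Delta=0$. The first condition excludes relative delays and the second excludes relative phases. Such an ensemble has no error floor.

## 5. Conclusions and outlook

For uncoupled spins, the robustness that RAW-GRAPE seeks on a finite list of models is attainable uniformly over an infinite-dimensional class of minimum-phase instruments. The error decays faster than any power of the duration. Outside that class, Eqs (8) and (9) give exact limits against which optimised pulses can be compared. For linear hardware, only the constant phase and the pure delay must in principle be calibrated.

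The exponent produced by our proof is large, and we have not tried to reduce it. The construction bounds the global optimum; it is not a practical pulse, and it does not guarantee that gradient ascent finds that optimum. Relaxation, spin–spin couplings, and distortions that break phase symmetry, such as quadrature imbalance, are outside the theorems. Whether the logarithmic lower bound can be attained remains open.
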